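\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\spn}{\operatorname{span}}

\title[Grothendieck polynomials and the basis phenomenon]{Symmetric Grothendieck polynomials, linear spaces of matrices, and rigidity of the basis phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Products of symmetric Grothendieck polynomials have finite expansions, although these functions have unbounded degree. We find all determinantal deformations of Schur functions with this property: each spans the equivariant homology ring of an infinite Grassmannian, at a numerical value of the equivariant parameters. In this model $G_\lambda$ is the class of the space of matrices supported on $\lambda$, and every linear space of matrices gives an element of Buch's ring. We also prove that, among all formal group laws, only those of K-theory and ordinary cohomology give finite products of Kempf--Laksov classes.
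\end{abstract}

\maketitle

\section{Introduction}

The symmetric Grothendieck polynomials $G_\lambda$ of Fomin and Kirillov \cite{fk} represent Schubert classes in the K-theory of Grassmannians. In $n\ge\ell(\lambda)$ variables they are given by the formula (see \cite{in})
$$
G_\lambda(x_1,\ldots,x_n)=\frac{\det\big[x_j^{\lambda_i+n-i}(1-x_j)^{i-1}\big]}{\Delta(x)},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).
$$
For $\lambda\ne\varnothing$ and infinitely many variables, $G_\lambda$ is the Schur function $s_\lambda$ plus infinitely many terms of higher degree. Nevertheless, Buch \cite{buch} showed with his Littlewood--Richardson rule that each product $G_\mu G_\nu$ is a {\it finite} linear combination of the $G_\lambda$. They therefore span a ring $\Gamma$.

Yeliussizov \cite{dy} called this the {\it basis phenomenon} and asked which families of unbounded degree have it. He gave a sufficient condition, based on the skew Cauchy identity and a damping property of the dual family. Finiteness has since been proved for other particular families, such as the shifted ones (see \cite{marberg}). We know of no earlier classification.

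Here we answer the question for the two standard kinds of deformations of Schur functions. In the first, the powers of $x$ in the determinant are replaced by arbitrary series. In the second, K-theory is replaced by an arbitrary oriented cohomology theory.

\subsection{Determinantal families}
Let $u=(u_a)_{a\in\mathbb Z}$ be Laurent series $u_a=x^a+(\text{higher powers})$, and put
\begin{equation}\label{su}
s^u_\lambda(x_1,\ldots,x_n)=\frac{\det\big[x_j^n\,u_{\lambda_i-i}(x_j)\big]}{\Delta(x)}\qquad(n\ge\ell(\lambda)).
\end{equation}
We require $u_a\in x^{-1}\CC[x^{-1}]$ for $a<0$, which is the normalization $s^u_\varnothing=1$. A family $F_\lambda=s_\lambda+(\text{higher degree terms})$ is called {\it determinantal} if it has the same linear span as $\{s^u_\lambda\}$ for some $u$.

An example is the family of {\it refined canonical} Grothendieck polynomials of \cite{hjkss}, which extend those of \cite{dy1}. For complex sequences $\alpha=(\alpha_1,\alpha_2,\ldots)$ and $\beta=(\beta_1,\beta_2,\ldots)$, they are
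\begin{equation}\label{refined}
G_\lambda(x_1,\ldots,x_n;\alpha,\beta)=\frac1{\Delta(x)}\det\left[x_j^{\lambda_i+n-i}\,\frac{(1-\beta_1x_j)\cdots(1-\beta_{i-1}x_j)}{(1-\alpha_1x_j)\cdots(1-\alpha_{\lambda_i}x_j)}\right].
\end{equation}
Call a sequence {\it recurrent} if each of its terms occurs in it infinitely often.

\begin{theorem}\label{main}
A determinantal family has the basis phenomenon if and only if it has the same span as $\{G_\lambda(x;\alpha,\beta)\}$ for some recurrent sequences $\alpha,\beta$. This span determines, and is determined by, the set of values of $\alpha$ and the set of values of $\beta$.
\end{theorem}

Thus finiteness of products forces the formal series $u_a$ to be rational functions, and it forces the branching rule to be finite as well. For the family \eqref{refined} itself, the basis phenomenon holds exactly when $\alpha$ and $\beta$ are recurrent (Corollary~\ref{rec}). For instance, it holds for all periodic parameters and fails for generic ones.

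\subsection{Linear spaces of matrices}
The rings in Theorem~\ref{main} have a common geometric origin, in which K-theory plays no part. Let $L$ be a linear space of $k\times m$ matrices. Regard its elements as maps $\CC^k\to\CC^m$, and let $X_L$ be the closure of the set of their graphs in $\Gr(k,k+m)$. This variety is stable under rescaling of the matrices, and its equivariant homology class defines a symmetric function $G_L$ (Section~\ref{lin}).

\begin{theorem}\label{linear}
Let $L$ be a linear space of $k\times m$ matrices.
\begin{itemize}
\item[(i)] If $L$ consists of all matrices supported on the Young diagram of $\lambda$, then $G_L=G_\lambda$.
\item[(ii)] For the block diagonal sum of two spaces, $G_{L\oplus L'}=G_LG_{L'}$.
\item[(iii)] $G_L=\sum_\lambda c_\lambda G_\lambda$, summed over $\lambda\subset(m^k)$ with $|\lambda|\ge\dim L$. The $c_\lambda$ are integers and their sum is $1$.
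\item[(iv)] The coefficient of $s_\mu$ in $G_L$ is $(-1)^{|\mu|-\dim L}$ times a nonnegative integer.
\end{itemize}
\end{theorem}

So $G_\mu G_\nu$ has a finite expansion because a block sum of two finite matrices is a finite matrix. The same construction identifies $\Gamma$ with the equivariant homology ring of Knutson and Lederer \cite{kl} (Remark~\ref{klrem}).

\subsection{Other cohomology theories}
An oriented cohomology theory has a formal group law $F(x,y)$. Write $x\ominus y$ for subtraction in $F$. The classes of the Kempf--Laksov resolutions \cite{kempf} of Schubert varieties are represented by
\begin{equation}\label{kldef}
K^F_\lambda(x_1,\ldots,x_n)=\frac1{(n-\ell)!}\sum_{w\in S_n}w\Bigg(\prod_{i=1}^{\ell}x_i^{\lambda_i}\prod_{j=i+1}^n\frac{x_i}{x_i\ominus x_j}\Bigg),\qquad \ell=\ell(\lambda);
\end{equation}
see \cite{hm,nn} for formulas of this kind. In general these families are not given by determinants.

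\begin{theorem}\label{fgl}
For a formal group law $F$ over $\CC$, the following are equivalent:
\begin{itemize}
\item[(i)] $\{K^F_\lambda\}$ has the basis phenomenon;
\item[(ii)] the single product $K^F_{(1)}K^F_{(1)}$ has a finite expansion;
\item[(iii)] $F(x,y)=x+y-bxy$ for some $b\in\CC$.
\end{itemize}
\end{theorem}

The law in (iii) belongs to ordinary cohomology if $b=0$, and to K-theory otherwise.

We do not classify completely arbitrary families. Some hypothesis is needed for rigidity, since every substitution $p_r\mapsto p_r+(\text{higher degree terms})$ in the power sums turns $\{s_\lambda\}$ into a family with finite products. We also leave open the signs of the coefficients $c_\lambda$ for a general space $L$.

\section{Partitions and determinantal families}

We follow the notation of \cite{mac}. The conjugate of $\lambda$ is $\lambda'$, and $(m^k)$ is the rectangle with $k$ rows and $m$ columns. In Frobenius notation, $\lambda=(a|b)=(a_1,\ldots,a_r|b_1,\ldots,b_r)$ with $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$; the number $r$ is the {\it rank} of $\lambda$.

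Let $\hat\Lambda$ be the ring of symmetric power series over $\CC$, and let $\omega$ be its automorphism $s_\lambda\mapsto s_{\lambda'}$. A {\it span} always consists of finite linear combinations. If $F_\lambda=s_\lambda+(\text{higher degree terms})$, then each element of $\hat\Lambda$ has a unique, possibly infinite, expansion in the $F_\lambda$. Hence $\{F_\lambda\}$ has the basis phenomenon if and only if its span is closed under multiplication.

Let $u$ be as in \eqref{su}. Define upper unitriangular matrices $A,B$, indexed by nonnegative integers, by
$$
u_a=\sum_{p\ge a}A_{ap}\,x^p,\qquad x^{-q-1}=\sum_{b=0}^{q}(-1)^{q-b}B_{bq}\,u_{-b-1}.
$$
Every pair of upper unitriangular matrices arises from a unique $u$. The next lemma is a form of the Giambelli formula for generalized Schur functions (cf.\ \cite{sv,hl}).

\begin{lemma}\label{frob}
If $(a|b)$ has rank $r$, then
$$
s^u_{(a|b)}=\sum_{(p|q)\text{ of rank }r}\det[A_{a_ip_j}]\,\det[B_{b_iq_j}]\;s_{(p|q)}.
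$$
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app}.
\end{proof}

In particular, $s^u_\lambda$ is a well-defined element of $\hat\Lambda$ with lowest term $s_\lambda$. Consider the two subspaces
$$
\cA=\spn\Big\{\sum_pA_{ap}x^p: a\ge0\Big\},\qquad \cB=\spn\Big\{\sum_qB_{bq}x^q: b\ge0\Big\}
$$
of $\CC[[x]]$. By multilinearity, the span of $\{s^u_\lambda\}$ depends only on $\cA$ and $\cB$. We denote it by $V(\cA,\cB)$.

\begin{proposition}\label{restr}
Let $V=V(\cA,\cB)$.
\begin{itemize}
\item[(i)] $\omega(V)=V(\cB,\cA)$.
\item[(ii)] The restriction of $V$ to one variable is $U_1=\CC+x\cA$.
\item[(iii)] The restriction of $V$ to two variables is spanned by the quotients
$$
\frac{f(x)g(y)-g(x)f(y)}{x-y},\qquad f,g\in U_2=\CC+\CC x+x^2\cA .
$$
\end{itemize}
In particular, $V$ determines $\cA$ and $\cB$.
\end{proposition}
\begin{proof}
Part (i) follows from Lemma~\ref{frob}. Parts (ii) and (iii) are the cases $n=1,2$ of \eqref{su}, because $U_n=\spn\{x^nu_a:a\ge-n\}$.
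\end{proof}

\subsection{Rational families}
For sequences $\alpha,\beta$, write
$$
P_m(x)=\prod_{j\le m}(1-\alpha_jx),\qquad Q_k(x)=\prod_{i\le k}(1-\beta_ix),
$$
and define $u=u(\alpha,\beta)$ by
\begin{equation}\label{uab}
u_a=x^a/P_{a+1}(x)\quad(a\ge0),\qquad u_{-i}=x^{-i}Q_{i-1}(x)\quad(i\ge1).
\end{equation}
The rational functions
$$
\rho_{\sigma,e}=\frac{x^e}{(1-\sigma x)^{e+1}}\qquad(\sigma\in\CC,\ e\ge0)
$$
are linearly independent. Let $R(\alpha)$ be the span of those $\rho_{\sigma,e}$ for which $\sigma$ occurs in $\alpha$ more than $e$ times. For $S\subset\CC$, let $R_S$ be the span of all $\rho_{\sigma,e}$ with $\sigma\in S$. Then
\begin{equation}\label{rs}
R(\alpha)=R_S\iff\alpha\text{ is recurrent and has set of values }S.
\end{equation}

\begin{proposition}\label{ab}
The span of $\{s_\lambda^{u(\alpha,\beta)}\}$ is $V(R(\alpha),R(-\beta))$.
\end{proposition}
\begin{proof}
The $m$-dimensional space $\{f/P_m:\deg f<m\}$ has the basis $u_0,\ldots,u_{m-1}$. It has another basis formed by the $\rho_{\sigma,e}$ such that $\sigma$ occurs more than $e$ times among $\alpha_1,\ldots,\alpha_m$. Hence $\cA=R(\alpha)$. Next, Newton's interpolation formula
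$$
y^q=\sum_{b=0}^q h_{q-b}(\beta_1,\ldots,\beta_{b+1})\,(y-\beta_1)\cdots(y-\beta_b)
$$
at $y=1/x$ gives $B_{bq}=h_{q-b}(-\beta_1,\ldots,-\beta_{b+1})$. So $\sum_qB_{bq}x^q=x^b/Q_{b+1}(-x)$, and $\cB=R(-\beta)$ by the same argument.
\end{proof}

\section{Grothendieck polynomials as homology classes}\label{geo}

We use standard facts on equivariant cohomology, for which see \cite{af}. Let $E=\CC^k\oplus\CC^m$ have the basis $e_1,\ldots,e_k,e'_1,\ldots,e'_m$, and let $T$ be the diagonal torus. Attach to $e_i$ and $e'_j$ the {\it parameters}
$$
\beta_i=c_1^T\big((\CC e_i)^*\big),\qquad\alpha_j=c_1^T\big((\CC e'_j)^*\big),
$$
so that $H_T^*(\mathrm{pt})=\CC[\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_k]$. Let $y_1,\ldots,y_k$ be the Chern roots of the dual tautological bundle on $\Gr(k,E)$. We identify equivariant homology with cohomology by Poincar\'e duality.

\begin{definition}
For $\xi\in H_T^*(\Gr(k,E))$, put
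$$
\Phi(\xi)=\int_{\Gr(k,E)}\xi\cdot\Omega(x),\qquad\Omega(x)=\prod_{l\ge1}\prod_{i=1}^k\frac{1-\beta_ix_l}{1-y_ix_l}.
$$
This is a symmetric power series in $x_1,x_2,\ldots$ with coefficients in $H_T^*(\mathrm{pt})$.
\end{definition}

Let $\lambda\subset(m^k)$, and let $E_1\supset\cdots\supset E_k$ be any coordinate subspaces of $E$ with $\dim E_i=\lambda_i+k-i+1$. They define a $T$-stable Schubert variety of dimension $|\lambda|$,
$$
X(E_\bullet)=\{H:\dim H\cap E_i\ge k-i+1\text{ for all }i\}.
$$
Let $W_i$ be the set of parameters of the basis vectors in $E_i$.

\begin{proposition}\label{push}
For $n\ge k$ we have $\Phi[X(E_\bullet)](x_1,\ldots,x_n)=\det[x_j^n\varphi_i(x_j)]/\Delta(x)$, where
$$
\varphi_i=\frac{x^{\lambda_i-i}\,Q_k(x)}{\prod_{w\in W_i}(1-wx)}\quad(i\le k),\qquad\varphi_i=x^{-i}Q_k(x)\quad(i>k).
$$
\end{proposition}
\begin{proof}
Consider the Kempf--Laksov resolution of $X(E_\bullet)$. It consists of the flags $H=H_1\supset\cdots\supset H_{k+1}=0$ with $\dim H_i=k-i+1$ and $H_i\subset E_i$, and it is a tower of projective bundles $\mathbb P(E_i/H_{i+1})$. On it we may take $y_i=c_1^T((H_i/H_{i+1})^*)$.

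By the projective bundle formula, integration along $\mathbb P(E_i/H_{i+1})$ sends $y_i^s$ to the coefficient of $t^{s-\lambda_i}$ in $\prod_{j>i}(1-y_jt)/\prod_{w\in W_i}(1-wt)$. Let $D_i$ be the linear map $y_i^s\mapsto h_{s-|W_i|+1}(W_i)$, with the other variables treated as constants. Then this integration is $f\mapsto D_i\big(f\prod_{j>i}(y_i-y_j)\big)$. Performing it for $i=1,\ldots,k$ gives
$$
\Phi[X(E_\bullet)]=D_k\cdots D_1\big(\Delta(y)\,\Omega(x)\big).
$$
The confluent form of Cauchy's determinant states that
$$
\frac{\Delta(x)\Delta(y)}{\prod_{i\le k,\,j\le n}(1-y_ix_j)}=\det[\psi_i(x_j)]_{i,j\le n},\qquad
\psi_i=\begin{cases}x^{n-k}/(1-y_ix),&i\le k,\\ x^{n-i},&i>k.\end{cases}
$$
The variable $y_i$ occurs only in row $i$, and
$$
D_i\Big(\frac1{1-y_ix}\Big)=\frac{x^{\lambda_i+k-i}}{\prod_{w\in W_i}(1-wx)}.
$$
It remains to multiply column $j$ by the factor $Q_k(x_j)$ of $\Omega(x)$.
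\end{proof}

We use two choices of flags.
\begin{itemize}
\item Let $Y_\lambda=X(E_\bullet)$, where $E_i$ is spanned by the first $\lambda_i+k-i+1$ vectors of the list $e_k,\ldots,e_1,e'_1,\ldots,e'_m$. These are the usual Schubert varieties of one fixed flag.
\item Let $X_\lambda=X(E_\bullet)$, where $E_i=\spn\{e_i,\ldots,e_k,e'_1,\ldots,e'_{\lambda_i}\}$. Here the flag {\it depends on} $\lambda$.
\end{itemize}

\begin{theorem}\label{classes}
We have $\Phi[X_\lambda]=G_\lambda(x;\alpha,\beta)$ and $\Phi[Y_\lambda]=s_\lambda^{u(\alpha,\beta)}$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{push}. For $i>k$, the series $x^{-i}Q_{i-1}$ equals $\varphi_i$ plus a linear combination of $\varphi_{k+1},\ldots,\varphi_{i-1}$. We may therefore replace $\varphi_i$ by $x^{-i}Q_{i-1}=u_{-i}$ in these rows. Now let $i\le k$. For $X_\lambda$ we get $\varphi_i=x^{\lambda_i-i}Q_{i-1}/P_{\lambda_i}$, which gives \eqref{refined}. For $Y_\lambda$ put $a=\lambda_i-i$. Then $W_i=\{\beta_1,\ldots,\beta_k,\alpha_1,\ldots,\alpha_{a+1}\}$ if $a\ge0$, and $W_i=\{\beta_{-a},\ldots,\beta_k\}$ if $a<0$. In both cases $\varphi_i$ is the series $u_a$ of \eqref{uab}.
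\end{proof}

\subsection{Direct sums}
Specialize the parameters to complex numbers, and let $V_{\mathbf a,\mathbf b}\subset\hat\Lambda$ be the resulting image of $\Phi$. Since we may permute the $e_i$ and the $e'_j$, this space depends only on the {\it multisets} $\mathbf a=\{\alpha_1,\ldots,\alpha_m\}$ and $\mathbf b=\{\beta_1,\ldots,\beta_k\}$.

\begin{proposition}\label{sum}
The spaces $V_{\mathbf a,\mathbf b}$ have the following properties.
\begin{itemize}
\item[(i)] Each of the families $\{G_\lambda(x;\alpha,\beta)\}$ and $\{s^{u(\alpha,\beta)}_\lambda\}$, with $\lambda\subset(m^k)$, is a basis of $V_{\mathbf a,\mathbf b}$.
\item[(ii)] $V_{\mathbf a,\mathbf b}\cdot V_{\mathbf a',\mathbf b'}\subset V_{\mathbf a\sqcup\mathbf a',\,\mathbf b\sqcup\mathbf b'}$. In particular, $V_{\mathbf a,\mathbf b}\subset V_{\mathbf a\sqcup\mathbf a',\,\mathbf b\sqcup\mathbf b'}$.
\item[(iii)] If $f\in V_{\mathbf a,\mathbf b}$ and $x,x'$ are two sets of variables, then $f(x,x')$ is a finite sum of products $g(x)h(x')$ with $g,h\in V_{\mathbf a,\mathbf b}$.
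\end{itemize}
\end{proposition}
\begin{proof}
(i) In ordinary cohomology, both $\{[X_\lambda]\}$ and $\{[Y_\lambda]\}$ become the Schubert basis. Hence both are bases of $H_T^*(\Gr(k,E))$ over $H_T^*(\mathrm{pt})$. Their images span $V_{\mathbf a,\mathbf b}$, and they are linearly independent because their lowest terms are the $s_\lambda$.

(ii) Take a second space $E'$ with torus $T'$. The map
$$
\oplus:\Gr(k,E)\times\Gr(k',E')\to\Gr(k+k',E\oplus E'),\qquad(H,H')\mapsto H\oplus H',
$$
is $T\times T'$-equivariant, and it pulls the tautological bundle back to the sum of the two tautological bundles. So it pulls $\Omega$ back to the product of the two kernels. By the projection formula,
\begin{equation}\label{mult}
\Phi\big(\oplus_*(\xi\times\xi')\big)=\Phi(\xi)\,\Phi(\xi').
\end{equation}
The second assertion follows because $1=G_\varnothing\in V_{\mathbf a',\mathbf b'}$.

(iii) Let $\{\eta_\lambda\}$ be the basis Poincar\'e dual to $\{[X_\lambda]\}$. We have $\Omega(x,x')=\Omega(x)\Omega(x')$, and expanding $\xi\,\Omega(x')$ in the basis $\{[X_\lambda]\}$ gives
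$$
\Phi(\xi)(x,x')=\sum_{\lambda\subset(m^k)}\Phi[X_\lambda](x)\;\Phi(\xi\eta_\lambda)(x').\qedhere
$$
\end{proof}

\begin{corollary}\label{suff}
The family $\{G_\lambda(x;\alpha,\beta)\}$ is determinantal, and its span is $V(R(\alpha),R(-\beta))$. If $\alpha$ and $\beta$ are recurrent, then it has the basis phenomenon.
\end{corollary}
\begin{proof}
The first assertion follows from Propositions~\ref{sum}(i) and \ref{ab}. Let $\mu\subset(m^k)$ and $\nu\subset(m'^{\,k'})$. By recurrence there are $M,K$ such that, as multisets,
\begin{align*}
\{\alpha_1,\ldots,\alpha_m\}\sqcup\{\alpha_1,\ldots,\alpha_{m'}\}&\subset\{\alpha_1,\ldots,\alpha_M\},\\
\{\beta_1,\ldots,\beta_k\}\sqcup\{\beta_1,\ldots,\beta_{k'}\}&\subset\{\beta_1,\ldots,\beta_K\}.
\end{align*}
By Proposition~\ref{sum}, the expansion of $G_\mu(x;\alpha,\beta)\,G_\nu(x;\alpha,\beta)$ involves only partitions $\lambda\subset(M^K)$.
\end{proof}

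\begin{remark}\label{klrem}
The direct sum product on the equivariant homology of Grassmannians was introduced by Knutson and Lederer \cite{kl}, for a circle action and the basis $[Y_\lambda]$. Lam, Lee and Shimozono \cite{lls} related it to Molev's dual Schur functions \cite{molev}, and the formula for $\Phi[Y_\lambda]$ is a version of that relation. The new point is that letting the flag vary with $\lambda$ produces Grothendieck polynomials. Taking all $\alpha_j=0$ and all $\beta_i=1$, we see that Buch's ring $\Gamma$ is the homology ring of \cite{kl} with its equivariant parameter specialized to a unit.
\end{remark}

\section{Linear spaces of matrices}\label{lin}

Restrict the action of $T$ to the subgroup $\CC^*$ that rescales $\CC^k$ and fixes $\CC^m$. Then all $\alpha_j=0$ and all $\beta_i=z$, where $H^*_{\CC^*}(\mathrm{pt};\mathbb Z)=\mathbb Z[z]$. The graphs of linear maps $\CC^k\to\CC^m$ form an affine chart of $\Gr(k,E)$, and every tangent weight at its origin equals $z$.

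\begin{definition}
For a linear subspace $L$ of this chart, with closure $X_L$, put $G_L=\Phi[X_L]\big|_{z=1}$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{linear}]
(i) Suppose that a map sends each $e_i$ into $\spn\{e'_1,\ldots,e'_{\lambda_i}\}$. The part of its graph over $\spn\{e_i,\ldots,e_k\}$ lies in $E_i$, so the graph belongs to $X_\lambda$. Since $X_\lambda$ is irreducible of dimension $|\lambda|=\dim L$, we have $X_L=X_\lambda$. Now apply Theorem~\ref{classes}.

(ii) The direct sum map is an isomorphism from $X_L\times X_{L'}$ onto $X_{L\oplus L'}$. Apply \eqref{mult}.

(iii) The classes $[X_\lambda]$ form a homogeneous basis over $\mathbb Z[z]$. Comparing degrees, we get
$$
[X_L]=\sum_{|\lambda|\ge\dim L}c_\lambda\,z^{|\lambda|-\dim L}\,[X_\lambda],\qquad c_\lambda\in\mathbb Z,
$$
and applying $\Phi$ gives the expansion. The class of the closure of a linear subspace of codimension $c$ restricts to $z^c$ at the origin. Restricting the displayed identity therefore gives $\sum c_\lambda=1$.

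(iv) Let $\mathcal Q$ be the tautological quotient bundle. The factor of $\Omega(x)$ that contains $x_l$ is the Chern polynomial $\sum_rc_r(\mathcal Q)x_l^r$. By the dual Cauchy identity, $\Omega(x)=\sum_\mu s_\mu(x)s_{\mu'}(\mathcal Q)$. Put $d=|\mu|-\dim L$. The coefficient $a_\mu$ of $s_\mu$ in $G_L$ is given by $\int_{X_L}s_{\mu'}(\mathcal Q)=a_\mu z^d$, and it vanishes for $d<0$.

For $d\ge0$, take the principal $\CC^*$-bundle over $\mathbb P^d$ for which the bundle associated with $E$ is $\mathcal O(1)^k\oplus\mathcal O^m$. Then $z$ becomes minus the hyperplane class, and $\mathcal Q$ becomes globally generated. Hence $(-1)^da_\mu$ is the integral of a Schur class of a globally generated bundle over a projective variety, namely the associated $X_L$-bundle. It is nonnegative by \cite[Example 12.1.7]{fulton}.
\end{proof}

For diagonal matrices, $G_L$ is the reliability polynomial of a matroid evaluated at $G_{(1)}$. The varieties $X_L$ in this case are those studied in \cite{ab}.

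\begin{proposition}
Let $L$ be a space of diagonal $n\times n$ matrices. Call $I\subset\{1,\ldots,n\}$ spanning if an element of $L$ is determined by its diagonal entries in the positions $I$. Then
$$
G_L=\sum_{I\text{ spanning}}G_{(1)}^{\,|I|}\,(1-G_{(1)})^{n-|I|}.
$$
\end{proposition}
\begin{proof}
The variety $X_L$ lies in $(\mathbb P^1)^n$, the closure of all diagonal matrices. Set $z=1$, and let $\zeta_I$ be the class of the locus where the coordinates in $I$ vanish. The $\zeta_I$ form a basis of the specialized cohomology of $(\mathbb P^1)^n$. The basis element dual to $\zeta_I$ is the product of $[\mathbb P^1]$ in the factors $i\in I$ and $[0]-[\mathbb P^1]$ in the other factors. By \eqref{mult}, it contributes $G_{(1)}^{|I|}(1-G_{(1)})^{n-|I|}$ under $\Phi$.

It remains to find $\int_{X_L}\zeta_I$. If $I$ is not spanning, the projection of $X_L$ to $(\mathbb P^1)^I$ lowers dimension, so the integral is $0$. If $I$ is spanning, every coordinate on $L$ is a linear combination of those in $I$. The origin is then the only point of $X_L$ where the latter vanish, and localization shows that the integral is $1$.
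\end{proof}

\begin{remark}
The filtered Young graphs of \cite{pp,dy} can be seen in this geometry. The map $\Phi$ turns multiplication by $c_1(\mathcal Q)$ into $\partial/\partial p_1$. The branching rule in \cite{dy} therefore reads, at $z=1$,
$$
c_1(\mathcal Q)\,[X_\lambda]=\sum_{\mu=\lambda-\square}[X_\mu]-i(\lambda)[X_\lambda],
$$
where $i(\lambda)$ is the number of removable boxes. So the loops of these graphs are the equivariant term of a Chevalley formula. Direct sum with the point $\infty\in\mathbb P^1$ is multiplication by $1-G_{(1)}$. By Lenart's Pieri rule \cite{lenart}, its matrix is the M\"obius function of Young's lattice.
\end{remark}

\section{Classification of determinantal families}

The converse to Corollary~\ref{suff} can be detected in one and two variables. Its main step is the following rationality criterion.

\begin{lemma}\label{rational}
Let $\psi\in\CC[[x]]$, and suppose that
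$$
\Psi(x,y)=\frac{(\psi(x)-\psi(y))^2}{x-y}
$$
is a finite sum of products $f(x)g(y)$ of power series. Then $\psi$ is a rational function.
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app}.
\end{proof}

\begin{proposition}\label{nec}
If $V(\cA,\cB)$ is closed under multiplication, then $\cA=R_S$ for some nonempty, at most countable set $S\subset\CC$.
\end{proposition}
\begin{proof}
Both restrictions in Proposition~\ref{restr} are rings. Let $\varphi\in\cA$ and $\psi=x^2\varphi$. The restriction to two variables contains $(\psi(x)-\psi(y))/(x-y)$, and hence its square. Multiplying the square by $x-y$, we obtain a finite sum
\begin{equation}\label{sep}
\Psi(x,y)=\sum_if_i(x)g_i(y),\qquad f_i,g_i\in U_2 .
\end{equation}
By Lemma~\ref{rational}, every element of $\cA$ is rational. Thus \eqref{sep} is an identity of rational functions. Consequently, if $\Psi$ is expanded as a Laurent series in $y$ at any point of $\mathbb P^1$, all its coefficients lie in $U_2$.

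We use two further observations. First, $U_2\cap x^2\CC[[x]]=x^2\cA$. Second, if $\rho_{\sigma,0}\in\cA$, then $\rho_{\sigma,e}\in\cA$ for all $e$, because $x\rho_{\sigma,e}=(x\rho_{\sigma,0})^{e+1}$ lies in the ring $U_1$.

{\it Finite poles.} Let $S_0$ be the set of $\sigma\ne0$ such that some $\varphi\in\cA$ has a pole at $1/\sigma$. If this pole has order $e$, the coefficient of $(y-1/\sigma)^{-2e}$ in $\Psi$ is a nonzero multiple of $1/(1-\sigma x)$. Hence $1/(1-\sigma x)\in U_2$. Since $1,x\in U_2$, we also have $x^2/(1-\sigma x)\in U_2$. So $\rho_{\sigma,0}\in\cA$, and therefore $R_{S_0}\subset\cA$.

{\it The pole at infinity.} By partial fractions, each element of $\cA$ is a polynomial plus an element of $R_{S_0}$. If $\cA\ne R_{S_0}$, it follows that $\cA$ contains a nonzero polynomial $\varphi$. Let $e\ge2$ be the degree of $\psi=x^2\varphi$. We claim that $x^2\in U_2$. This is clear if $e=2$. If $e\ge3$, expand at $y=\infty$:
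$$
\Psi=-\big(\psi(y)^2-2\psi(x)\psi(y)+\psi(x)^2\big)\sum_{j\ge0}x^jy^{-j-1}.
$$
Since $2e-3>e-1$, only the term $\psi(y)^2$ contributes to the coefficient of $y^{2e-3}$. This coefficient is a polynomial in $x$ of degree exactly $2$, which proves the claim. Thus $\rho_{0,0}=1\in\cA$, and $\cA=R_{S_0\cup\{0\}}$.

In both cases $\cA=R_S$. The set $S$ is nonempty and at most countable because $\cA$ has a countably infinite basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Corollary~\ref{suff}. Conversely, suppose that $V(\cA,\cB)$ is a ring. Then so is its image $V(\cB,\cA)$ under $\omega$, and Proposition~\ref{nec} gives $\cA=R_S$ and $\cB=R_{S'}$. Choose recurrent sequences $\alpha$ and $-\beta$ with sets of values $S$ and $S'$. By \eqref{rs} and Corollary~\ref{suff}, $V(\cA,\cB)$ is the span of $\{G_\lambda(x;\alpha,\beta)\}$. The last assertion of the theorem follows from \eqref{rs}, since $V(\cA,\cB)$ and the pair $(\cA,\cB)$ determine each other.
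\end{proof}

\subsection{Corollaries}

\begin{corollary}\label{rec}
The family $\{G_\lambda(x;\alpha,\beta)\}$ has the basis phenomenon if and only if both $\alpha$ and $\beta$ are recurrent.
\end{corollary}
\begin{proof}
Sufficiency is Corollary~\ref{suff}. For necessity, apply Proposition~\ref{nec} and \eqref{rs} to the span $V(R(\alpha),R(-\beta))$ and to its image under $\omega$.
\end{proof}

\begin{corollary}
Let $\{F_\lambda\}$ be a determinantal family with the basis phenomenon. Then each $F_\lambda(x_1,\ldots,x_n)$ is a rational function, and each branching expansion $F_\lambda(x,x')=\sum d^\lambda_{\mu\nu}F_\mu(x)F_\nu(x')$ is finite. Thus the family spans a bialgebra.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with \eqref{refined} and Proposition~\ref{sum}(iii).
\end{proof}

\section{Formal group laws}

Let $F$ be a formal group law over $\CC$, with logarithm $\log_F$ and inverse series $\iota(x)$. Put
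$$
v(x)=\frac1{\log_F'(x)},\qquad\kappa(x,y)=\frac{x-y}{x\ominus y}.
$$
Then $\kappa$ is a power series with $\kappa(x,0)=1$. Taylor's formula in the coordinate $\log_F(x)$ gives
\begin{equation}\label{flow}
x\ominus y=\sum_{j\ge0}\frac{(-\log_Fy)^j}{j!}\Big(v(x)\frac{d}{dx}\Big)^jx=x-v(x)\,y+O(y^2).
\end{equation}

The sum \eqref{kldef} is an antisymmetric power series divided by $\Delta(x)$, so it is a symmetric power series. Setting $x_n=0$ kills the terms in which $x_n$ occupies one of the first $\ell$ positions, and removes $x_n$ from the others. Hence \eqref{kldef} defines an element $K_\lambda=K^F_\lambda$ of $\hat\Lambda$, which vanishes in fewer than $\ell(\lambda)$ variables.

If $F=x+y-bxy$, then $x\ominus y=(x-y)/(1-by)$. For $\alpha=0$ and $\beta=(b,b,\ldots)$, formula \eqref{refined} is the sum over $S_n$ of the images of $x^\lambda\prod_{i<j}x_i/(x_i\ominus x_j)$. Sum first over the permutations of the last $n-\ell$ variables and use $G_\varnothing=1$. This shows that $K_\lambda=G_\lambda(x;0,\beta)$. The case $b=0$ shows that $K^F_\lambda$ has lowest term $s_\lambda$ for every $F$.

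\begin{proposition}\label{quad}
If $K_{(1)}^2$ has a finite expansion, then $v$ is a polynomial of degree at most $2$.
\end{proposition}
\begin{proof}
Write $K_{(1)}^2=\sum c_\lambda K_\lambda$. The lowest terms give $c_\varnothing=0$ and $c_{(1,1)}=1$. In one variable $K_{(a)}=x^a$, so the only one-row term is $K_{(2)}$. In two variables we therefore have a finite sum
\begin{equation}\label{two}
K_{(1)}^2=K_{(2)}+\sum_{a\ge b\ge1}c_{(a,b)}K_{(a,b)},
\end{equation}
where, for $a\ge b\ge0$ and $a\ge1$,
\begin{equation}\label{kab}
K_{(a,b)}(x,y)=\frac{x^{a+1}y^b}{x\ominus y}+\frac{y^{a+1}x^b}{y\ominus x}.
\end{equation}
We compare coefficients in $\CC((x))[[y]]$, using
$$
\frac1{x\ominus y}=\frac1x+\frac{v(x)}{x^2}\,y+O(y^2),\qquad\frac1{y\ominus x}=\frac1{\iota(x)}+O(y).
$$

{\it The coefficient of $y$.} Equation \eqref{two} gives $2xv=xv+\sum_ac_{(a,1)}x^a$. Hence $v$ is a polynomial. By \eqref{flow}, the coefficient of each power of $y$ in $1/(x\ominus y)$ is then a Laurent polynomial in $x$.

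{\it The coefficient of $y^2$.} Work modulo Laurent polynomials in $x$, so that only the second summands in \eqref{kab} matter. The left side of \eqref{two} gives $2x/\iota(x)$. On the right only $K_{(1,1)}$ contributes, and it gives $x/\iota(x)$. So $x/\iota(x)$ is a Laurent polynomial, and $\iota$ is rational. Since $\iota(\iota(x))=x$, it has degree one:
$$
\iota(x)=\frac{-x}{1-cx}\qquad\text{for some }c\in\CC.
$$

{\it The case $c\ne0$.} Differentiating $\log_F\iota(x)=-\log_Fx$ gives
$$
v\Big(\frac{-x}{1-cx}\Big)=\frac{v(x)}{(1-cx)^2}.
$$
At $x=1/c$ the left side has a pole of order $\deg v$, and the right side has a pole of order at most $2$. Hence $\deg v\le2$.

{\it The case $c=0$.} Now $y\ominus x=-(x\ominus y)$, so $K_{(a,b)}=\kappa\,s_{(a,b)}(x,y)$. Dividing \eqref{two} by $\kappa$ shows that $(x+y)^2\kappa$ is a polynomial. Then $\kappa$ has only finitely many nonzero homogeneous components, so it is a polynomial too. Therefore
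$$
x\ominus y=\frac{x-y}{\kappa(x,y)}\qquad\text{and}\qquad F(x,y)=\frac{x+y}{\kappa(x,-y)}
$$
are mutually inverse rational functions of $x$ over $\CC(y)$, and they have degree one. Since $\kappa(0,0)=1$, the polynomial $x-y$ does not divide $\kappa$. Hence $\kappa$ has degree at most $1$ in $x$. By \eqref{flow}, $v(x)=1+x\,\partial_y\kappa(x,0)$, which has degree at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fgl}]
Under (iii) we have $K_\lambda=G_\lambda(x;0,\beta)$ with $\beta$ constant, so (i) follows from Corollary~\ref{suff}. Clearly (i) implies (ii).

Assume (ii). By Proposition~\ref{quad}, $v=1+v_1x+v_2x^2$. The series $x\ominus y$ is the unique solution $f$ of the equation $v(x)\partial_xf+v(y)\partial_yf=0$ with $f(x,0)=x$. It follows that
$$
x\ominus y=\frac{x-y}{1+v_1y+v_2xy},
$$
because the partial derivatives of this fraction in $x$ and $y$ are $v(y)$ and $-v(x)$ divided by the square of its denominator.

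Suppose that $v_2\ne0$. For a rational function, let $\deg_{x_1}$ be the degree in $x_1$ of its numerator minus that of its denominator. Every factor $1/(x_i\ominus x_j)$ has $\deg_{x_1}=0$. So \eqref{kldef} gives
$$
\deg_{x_1}K_\lambda(x_1,\ldots,x_n)\le\lambda_1+n-1 .
$$
In $K_{(1)}=\sum_ix_i^n\prod_{j\ne i}(x_i\ominus x_j)^{-1}$, the term $i=1$ has degree $n$ and all other terms have degree $0$. Hence $\deg_{x_1}K_{(1)}^2=2n$. If $M$ is the largest part of any partition in the finite expansion of $K_{(1)}^2$, we obtain $2n\le M+n-1$ for every $n$. This is impossible, so $v_2=0$ and $F=x+y+v_1xy$.
\end{proof}

\appendix
\section{Proofs of the two lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{frob}]
Write $u_a=\sum_pC_{ap}x^p$ for all $a\in\mathbb Z$. Let $\lambda=(a|b)$ and $n\ge\ell(\lambda)$. The Cauchy--Binet formula gives
$$
s^u_\lambda(x_1,\ldots,x_n)=\sum_{\ell(\mu)\le n}\det[C_{\lambda_i-i,\,\mu_j-j}]_{i,j\le n}\;s_\mu(x_1,\ldots,x_n).
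$$
An entry of $C$ vanishes if exactly one of its indices is negative. So the minor vanishes unless $\mu=(p|q)$ has the same rank as $\lambda$. In that case it is block diagonal, and its first block has determinant $\det[A_{a_ip_j}]$.

For the second block, let $N=(C_{-i-1,-j-1})_{0\le i,j<n}$, a unitriangular matrix. By \cite[I.(1.7)]{mac}, the numbers $i-1-\lambda_i$ with $r<i\le n$ form the complement of $\{b_1,\ldots,b_r\}$ in $\{0,\ldots,n-1\}$. The second block is thus obtained from $N$ by deleting the rows $b_i$ and the columns $q_j$. By Jacobi's theorem on complementary minors, its determinant is
$$
(-1)^{\sum b_i+\sum q_j}\det\big[(N^{-1})_{q_jb_i}\big]=\det[B_{b_iq_j}].\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rational}]
We may assume that $\psi$ is not constant. Write $\Psi=\sum_{i=1}^rf_i(x)g_i(y)$ with $r$ minimal. Then the $f_i$ are linearly independent, and so are the $g_i$. Since $\Psi$ is antisymmetric, they span the same $r$-dimensional space $M\subset\CC[[x]]$. Put
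$$
M_j=M+xM+\cdots+x^jM,\qquad s=\dim M_1/M.
$$

Consider the symmetric tensor
$$
\Theta=(x-y)\Psi=\psi^2\otimes1-2\,\psi\otimes\psi+1\otimes\psi^2 .
$$
It has rank $3$, since $1,\psi,\psi^2$ are linearly independent. It also lies in $M_1\otimes M+M\otimes M_1$. In particular $1,\psi\in M_1$, and in a basis of $M_1$ extending a basis of $M$ the matrix of $\Theta$ has the form
$$
\begin{pmatrix}*&D^{t}\\ D&0\end{pmatrix}.
$$
The block $D$ represents $\sum_i(xf_i\bmod M)\otimes g_i$. It has rank $s$, because the $xf_i$ span $M_1/M$ and the $g_i$ are independent. A matrix of this form has rank at least $2s$. Hence $2s\le3$, and so $s\le1$.

For $j\ge1$, multiplication by $x$ maps $M_j/M_{j-1}$ onto $M_{j+1}/M_j$. It follows that $\dim M_j\le r+j$. On the other hand, $M_j$ contains the $2j$ series $x^i$ and $x^i\psi$ with $0\le i<j$. For $j>r$ these series are linearly dependent, which means that $\psi$ is rational.
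\end{proof}

\end{document}
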